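# The distribution of vector-valued Rademacher series, with optimal constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Rademacher series $X$ in a Banach space we prove
$$P(\|X\|>2E\|X\|+u)\le C\sup_{\|x^*\|\le1}P(|x^*(X)|>u),\qquad u\ge0,$$
with $C$ absolute. The coefficient $2$ of the mean and the coefficient $1$ of $u$ are both optimal. Consequently, all sufficiently high quantiles and moments of $\|X\|$ equal their weak counterparts up to an additive error of $2E\|X\|$. Allowing an error of the order of the weak standard deviation, we also determine all admissible pairs of coefficients.

## 1. Introduction

Let $X=\sum\varepsilon_ix_i$ be a nonzero, almost surely convergent Rademacher series in a real Banach space. With suprema over $\|x^*\|\le1$, put
$$m_p=(E\|X\|^p)^{1/p},\qquad \sigma_p=\sup (E|x^*(X)|^p)^{1/p},\qquad W(u)=\sup P(|x^*(X)|>u),$$
and write $m=m_1$, $\sigma=\sigma_2$. For a real random variable $\xi$ let $\xi^*(s)=\inf\{u\ge0:P(|\xi|>u)\le s\}$. The weak quantile is $w(s)=\sup (x^*(X))^*(s)$. It satisfies $W(w(s))\le s$.

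### Known results

Dilworth and Montgomery-Smith [2] proved
$$P\big(\|X\|>2m+6K^w(t)\big)\le4e^{-t^2/8},\tag{1}$$
where $K^w(t)=\sup K((x^*(x_i)),t;\ell_1,\ell_2)$. Together with their lower bound, this determines the upper quantiles of $\|X\|$ up to a constant factor. The closest later results known to me are the following.

- Latała and Strzelecka [3] proved $P(\|X\|\ge C_1(m+u))\le C_2\sup P(|x^*(X)|\ge u)$ for a wide class of independent variables, with unspecified constants.
- Strzelecka, Strzelecki and Tkocz [7] proved $m_p\le m+D\sigma_p$ for $p\ge2$, with a large absolute constant $D$, for symmetric variables with log-concave tails.
- Oleszkiewicz [5] studied such inequalities for Rademacher sums with emphasis on the constants. I rely here on the description in [7] and have not been able to consult [5] itself.
- Augeri [1, Proposition 2.4] proved that for $V\subset\mathbb R^n$,
$$\log E\exp\sup_{v\in V}\Big(\langle v,\varepsilon\rangle-\sum_i\log\cosh v_i\Big)\le \kappa\,E\sup_{v\in V}\langle v,\varepsilon\rangle,\tag{2}$$
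with an unspecified absolute constant $\kappa$. She deduced tail bounds with the exact Cramér exponent, after a shift by an unspecified multiple of the mean width and with a dimension-dependent prefactor.

### New results

Trivially $P(\|X\|>u)\ge W(u)$. The main theorem reverses this inequality after the smallest possible shift.

**Theorem 1.** There are absolute constants $c,C>0$ and $L_0>1$ such that the following hold for all $X$ and $u\ge0$.

(a) $P(\|X\|>2m+u)\le C\,W(u)$.

(b) If $L\ge L_0$ and $W(u)\le e^{-L}$, then
$$P\big(\|X\|>(2-\tfrac1L)m+u\big)\le e^{-L-g(L)},\qquad g(L)=\frac{c\sqrt L}{\log^2L}.$$

In particular,
$$w(s)\le\|X\|^*(s)\le w(s)+2m\qquad\text{for }0<s\le e^{-L_0}.$$

**Corollary 2.** There are absolute constants $C,p_0$ with the following properties. For every increasing bijection $\Phi$ of $[0,\infty)$,
$$E\,\Phi\big((\|X\|-2m)_+\big)\le C\sup E\,\Phi(|x^*(X)|).$$
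For every $p\ge p_0$,
$$\sigma_p\le m_p\le\sigma_p+2m.\tag{3}$$
The constant $2$ in (3) cannot be decreased, however large $p_0$ is taken.

The next theorem has explicit constants and gives the full trade-off between the coefficients of $m$ and $u$. Let
$$I(y)=\tfrac{1+y}2\log(1+y)+\tfrac{1-y}2\log(1-y),\qquad |y|\le1.$$
For $1\le a\le2$, let $\beta(a)$ be the least $b\ge1$ such that
$$r\,I\Big(\frac{1-aq/r}{b}\Big)+q\,I\Big(\frac{a-1}b\Big)\le I(r-q)\qquad\text{for all }r\in[a/2,1],\ q=1-r.\tag{4}$$

**Theorem 3.**

(a) $\beta(1)=\sqrt2$, $\beta(2)=1$, and $1<\beta(a)\le\sqrt2$ for $1\le a<2$.

(b) For $1\le a\le2$ and all $X$ and $u\ge0$,
$$P\big(\|X\|>am+\beta(a)(u+3\sigma)\big)\le W(u).$$

(c) Let $a,b\ge0$. Suppose that $a<1$, or that $b<1$, or that $1\le a\le2$ and $b<\beta(a)$. Then there is no constant $C$ for which $P(\|X\|>am+bu+C\sigma)\le CW(u)$ holds for all $X$ and $u\ge 0$.

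Parts (a) and (c) show that both coefficients in Theorem 1(a) are optimal.

To compare with (1), note that Hoeffding's inequality gives $W(K^w(t))\le2e^{-t^2/2}$. Hence
$$P\big(\|X\|>2m+K^w(t)\big)\le 2Ce^{-t^2/2},\qquad P\big(\|X\|>2m+K^w(t)+3\sigma\big)\le2e^{-t^2/2}.$$
The second bound already implies (1), since $\sigma\le K^w(t)$ for $t\ge1$.

The proof of Theorem 1 first establishes (2) with the optimal constant $\kappa=2$. This alone gives only Chernoff-type bounds, which can exceed the true scalar tail by an unbounded factor. We recover that factor from the evenness of the norm (Lemma 5). I do not know whether Theorem 1(a) holds with $C=1$, or whether (3) holds for all $p\ge1$.

## 2. Preliminaries

On $\mathbb R^n$, $|\cdot|$ is the Euclidean norm. Let $\mu$ be the uniform measure on $\{-1,1\}^n$, and let $\mathcal R(V)=E\sup_{v\in V}\langle v,\varepsilon\rangle$. We use three classical theorems.

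- **Contraction** [4, proof of Theorem 4.12]. If $\varphi:\mathbb R\to\mathbb R$ is $1$-Lipschitz with $\varphi(0)=0$ and acts coordinatewise, then $\mathcal R(\varphi(V))\le\mathcal R(V)$.
- **Convex concentration** [8, Theorem 6.6]. A convex $\rho$-Lipschitz function $G$ of independent $[-1,1]$-valued variables satisfies $P(|G-\operatorname{Med}G|\ge t)\le4e^{-t^2/16\rho^2}$. Hence $\|G-EG\|_4\le C\rho$.
- **Berry–Esseen** [6]. If $\xi_i$ are independent and centred, with total variance $s^2>0$, then the distribution function of $\sum\xi_i/s$ is within $\sum E|\xi_i|^3/s^3$ of the standard normal one.

Let $\Lambda(v)=\log\cosh v$. The expansion $I(y)=\sum_{k\ge1}y^{2k}/(2k(2k-1))$ gives
$$y^2/2\le I(y)\le y^2\log2,\qquad I(\theta y)\le\theta^2I(y)\quad(0\le\theta\le1).\tag{5}$$
Since $I(\tanh v)=v\tanh v-\Lambda(v)$, $I'=\operatorname{artanh}$ and $I''\ge1$, we have
$$I(y)+\Lambda(v)-vy\ge\tfrac12(y-\tanh v)^2.\tag{6}$$
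Also,
$$vy-\Lambda(v)=\log(1+y\tanh v)\ \text{ for }y=\pm1,\qquad \frac{v^2}{\cosh^2v}\le\tanh^2v.\tag{7}$$

For vectors, $I$ and $\Lambda$ denote sums over coordinates, and $\tanh$ acts coordinatewise. Put $J(v)=I(\tanh v)$.

We use a sequential coupling in the style of Marton's transportation method. The idea of coupling with the uniform measure on $[-1,1]^n$ in this context is due to Augeri [1].

**Lemma 4.** Let $\nu$ be a probability measure on $\{-1,1\}^n$ and let $Z$ be uniform on $[-1,1]^n$. Recursively, let $M_i$ be the $\nu$-conditional mean of the $i$-th coordinate given that the earlier ones equal $Y_1,\dots,Y_{i-1}$, and set $Y_i=\operatorname{sign}(Z_i+M_i)$. Then:

(i) $Y$ has law $\nu$, and $\log\frac{d\nu}{d\mu}(Y)=\sum_i\log(1+M_iY_i)$. Given $Y_1,\dots,Y_{i-1}$, the $i$-th summand has mean $I(M_i)$.

(ii) $Y=2E[Z\mid Y]+M$.

(iii) For $1\le a\le2$ there is a vector $\varepsilon'$ with law $\mu$ such that
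$$Y=aE[\varepsilon'\mid Y]+N,\qquad N_i=Y_i-\min\Big(1,\frac a{1+|M_i|}\Big)(Y_i-M_i).$$
In particular $|N_i|\le1$, and $N_i=M_i$ whenever $|M_i|\le a-1$.

*Proof.* Given the past, $Y_i=\pm1$ with probability $(1\pm M_i)/2$. This proves (i).

Each event $\{Y=y\}$ is a box in $[-1,1]^n$. On it, $Z_i$ is uniform on $(-M_i,1)$ if $y_i=1$, and on $(-1,-M_i)$ if $y_i=-1$. Therefore
$$E[Z_i\mid Y]=\frac{Y_i-M_i}2,\qquad E[\operatorname{sign}Z_i\mid Y]=\frac{Y_i-M_i}{1+|M_i|}.$$
The first identity is (ii).

For (iii), let $U$ be an independent copy of $Z$. Put $\theta_i=\min(1,(1+|M_i|)/a)$ and $\varepsilon_i'=\operatorname{sign}(Z_i)\operatorname{sign}(U_i+\theta_i)$. Given $(Z_j,U_j)_{j<i}$, the sign $\varepsilon'_i$ is symmetric, so $\varepsilon'$ has law $\mu$. Since $E[\varepsilon_i'\mid Z]=\theta_i\operatorname{sign}Z_i$, the second identity gives the decomposition. ∎

## 3. A gain from symmetry

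**Lemma 5.** Let $V=-V\subset\mathbb R^n$ be finite, with $|v|\le\rho$ on $V$. Let $Z$ be uniform on $[-1,1]^n$, let $v=v(Z)\in V$ be measurable, and put $\tau^2=E\sum_iv_i^2(1-Z_i^2)$. Then, for an absolute constant $c_0>0$,
$$E\langle v,Z\rangle\le\mathcal R(V)-c_0\tau^3/\rho^2.$$

*Proof.* Given $Z$, let the $\varepsilon_i$ be independent signs with means $Z_i$. Then $\varepsilon$ has law $\mu$. Put
$$f(y)=\max_{v'\in V}\langle v',y\rangle,\qquad \Delta=f(\varepsilon)-\langle v(Z),\varepsilon\rangle\ge0,\qquad \bar\Delta=\Delta-E[\Delta\mid Z].$$
We have
$$E\Delta=\mathcal R(V)-E\langle v,Z\rangle,\qquad \|\bar\Delta\|_1\le2E\Delta.\tag{8}$$
Given $Z$, $\Delta$ is a convex $2\rho$-Lipschitz function of independent signs. Hence $\|\bar\Delta\|_4\le C\rho$.

We now bound $\|\bar\Delta\|_2$ from below. Put $\xi=\varepsilon-Z$. For each $i$ the variables $1,Z_i,\xi_i$ are orthogonal, with $EZ_i^2=1/3$ and $E\xi_i^2=2/3$. The pairs $(Z_i,\xi_i)$ are independent. Write $\xi_B=\prod_{i\in B}\xi_i$, and similarly $Z_B$ and $\varepsilon_B$.

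Let $H_j$ be the space of sums $\sum_{|B|=j}g_B(Z)\xi_B$ with bounded $g_B$. Conditioning on $Z$ shows that these spaces are mutually orthogonal. Substituting $\varepsilon=Z+\xi$ in the Walsh expansion $f(\varepsilon)=\sum_S\hat f(S)\varepsilon_S$ gives $f(\varepsilon)=\sum_jf_j$, where
$$f_j=\sum_S\hat f(S)\sum_{B\subset S,\,|B|=j}\xi_BZ_{S\setminus B}\in H_j,\qquad \|f_j\|_2^2=\sum_S\hat f(S)^2\binom{|S|}j\frac{2^j}{3^{|S|}}.$$
Since $V=-V$, the function $f$ is even, so $\hat f(S)=0$ when $|S|=1$. For integers $k\ge0$ other than $1$ we have $4\binom k2\ge2k$. Thus $\|f_2\|_2\ge\|f_1\|_2$.

The variable $G=\langle v(Z),\xi\rangle$ lies in $H_1$ and has $\|G\|_2=\tau$. Moreover $\bar\Delta=(f_1-G)+\sum_{j\ge2}f_j$. Hence
$$\|\bar\Delta\|_2^2\ge\|f_1-G\|_2^2+\|f_1\|_2^2\ge\tau^2/2.$$
Hölder's inequality gives $\|\bar\Delta\|_1\ge\|\bar\Delta\|_2^3/\|\bar\Delta\|_4^2$, and (8) finishes the proof. ∎

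For finite nonempty $V\subset\mathbb R^n$ define
$$F_V(y)=\max_{v\in V}\big(\langle v,y\rangle-\Lambda(v)\big),\qquad\Gamma(V)=\log Ee^{F_V(\varepsilon)}.$$
Below, "$\ell$ large" means that $\ell$ exceeds an absolute constant, and $h=\log\ell$.

**Proposition 6.**

(i) $\Gamma(V)\le2\mathcal R(V)$.

(ii) If $J\le\ell$ on $V$, then $\Gamma(V)\le\frac32\mathcal R(V)+4\ell$.

(iii) If $V=-V$ and $J=\ell$ on $V$, with $\ell$ large, then $\Gamma(V)\le2\mathcal R(V)-c_1\sqrt\ell/h^2$ for an absolute constant $c_1>0$.

*Proof.* Apply Lemma 4 to $d\nu=e^{F_V-\Gamma(V)}d\mu$, and let $v=v(Y)$ attain the maximum in $F_V(Y)$. Lemma 4(i) gives
$$\Gamma(V)=E\big[\langle v,Y\rangle-\Lambda(v)-I(M)\big].\tag{9}$$
By Lemma 4(ii) and (6),
$$\Gamma(V)\le2E\langle v,Z\rangle-\tfrac12\delta^2,\qquad\text{where }\delta^2=E|M-\tanh v|^2.\tag{10}$$

(i) Identity (8) does not use symmetry, and it shows $E\langle v,Z\rangle\le\mathcal R(V)$. Now apply (10).

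(ii) By (9) and Lemma 4(iii) with $a=3/2$,
$$\Gamma(V)\le\tfrac32\mathcal R(V)+E\sum_i\big(v_iN_i-\Lambda(v_i)-I(M_i)\big).$$
If $|M_i|\le1/2$, then $N_i=M_i$ and the summand is at most $0$ by (6). Otherwise, by (5) and (7), it is at most $|\tanh v_i|-\frac18\le2\tanh^2v_i$. Finally, $2|\tanh v|^2\le4\ell$ by (5).

(iii) We first truncate. Take $\ell$ so large that $\tanh^2h\ge\log2$. Let $\varphi(z)=\max(-h,\min(z,h))$ and $V'=\varphi(V)$. Then $V'=-V'$, and $\mathcal R(V')\le\mathcal R(V)$ by contraction.

By (5), every $v\in V$ satisfies $\ell/\log2\le|\tanh v|^2\le2\ell$. So at most $4\ell$ of its coordinates are truncated. By (7), truncating one coordinate lowers $\langle v,y\rangle-\Lambda(v)$, for a sign vector $y$, by at most
$$\log\frac2{1+\tanh h}=\log(1+e^{-2h})\le\ell^{-2}.$$
Thus $\Gamma(V)\le\Gamma(V')+1$. Moreover, for $v'=\varphi(v)$,
$$|\tanh v'|^2\ge\tanh^2h\,|\tanh v|^2\ge\ell,\qquad |v'|^2\le\frac{h^2}{\tanh^2h}|\tanh v'|^2\le4h^2\ell.$$

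Now use (10) for the set $V'$, with $v,M,\delta$ referring to that set. If $\delta\ge\sqrt\ell/5$, then $\Gamma(V')\le2\mathcal R(V)-\ell/50$, which suffices.

Suppose $\delta<\sqrt\ell/5$. Since $|v_i|\ge|\tanh v_i|$ and $M_i$ is independent of $Z_i$, the triangle inequality gives
$$\tau\ge\Big(E\sum_iM_i^2(1-Z_i^2)\Big)^{1/2}-\delta=\sqrt{\tfrac23E|M|^2}-\delta\ge\sqrt{\tfrac23}\,(\sqrt\ell-\delta)-\delta\ge0.4\sqrt\ell.$$
Lemma 5 with $\rho=2h\sqrt\ell$, inserted in (10), completes the proof. ∎

*Remark.* The constant in (i) is optimal. Take $\lambda=\frac12\log n$ and $V=\{\lambda(\mathbf 1-e_i):i\le n\}$. Then $\mathcal R(V)\le\lambda$, while the sign vectors with exactly one minus sign give $\Gamma(V)\ge2\lambda-2$.

## 4. Proof of Theorem 1

We need a scalar lower bound, obtained by Cramér's change of measure.

**Lemma 7.** If $v\in\mathbb R^n$ and $J(v)=\ell$ is large, then
$$P\big(\langle v,\varepsilon\rangle-\Lambda(v)\ge\ell-41h\big)>e^{-\ell-42h}.$$

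*Proof.* Put $G=\langle v,\varepsilon\rangle-\Lambda(v)$ and $dQ=e^GdP$. Under $Q$,
$$G-\ell=\sum_iv_i(\varepsilon_i-\tanh v_i)$$
is a sum of independent centred variables with variances $v_i^2/\cosh^2v_i$. Split it as $G'+G''$, where $G''$ contains the terms with $|v_i|>h$.

There are at most $4\ell$ such terms, each of variance at most $4h^2\ell^{-2}$. So $Q(|G''|\le1)\ge1/2$ for large $\ell$.

The terms of $G'$ are bounded by $2h$, and their total variance $s^2$ is at most $2\ell$ by (5) and (7). If $s\le20h$, Chebyshev's inequality gives $Q(|G'|\le40h)\ge3/4$. If $s>20h$, we use the Berry–Esseen theorem and the fact that the normal density exceeds $0.24$ on $[-1,1]$:
$$Q(|G'|\le20h)\ge0.24\cdot\frac{40h}s-\frac{4h}s\ge\frac2{\sqrt\ell}.$$
In both cases $Q(|G-\ell|\le41h)\ge\ell^{-1/2}$. Hence $P(|G-\ell|\le41h)\ge e^{-\ell-41h}\ell^{-1/2}>e^{-\ell-42h}$. ∎

*Proof of Theorem 1(b).* Define $\ell$ by $\ell+42\log\ell=L-\log2$. Fix $n$ and let
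$$T=\{(x^*(x_i))_{i\le n}:\|x^*\|\le1\}.$$
This set is convex and symmetric. The rest of the series is symmetric and independent of its first $n$ terms, so $\mathcal R(T)\le m$ and
$$P(\langle t,\varepsilon\rangle>u)\le2W(u)\le e^{-\ell-42h}\qquad(t\in T).\tag{11}$$
Let $A$ be the set of sign vectors $y$ with $\|\sum_{i\le n}y_ix_i\|>(2-1/L)m+u$. By Fatou's lemma it suffices to bound $\mu(A)$ uniformly in $n$.

For $y\in A$ choose $t_y\in T$ with $\langle t_y,y\rangle>(2-1/L)m+u$. If $t_y$ has $d$ nonzero coordinates, then $P(\langle t_y,\varepsilon\rangle>u)\ge2^{-d}$, so $d\log2>\ell$ by (11). As $\lambda$ runs from $0$ to $\infty$, $J(\lambda t_y)$ increases continuously from $0$ to $d\log2$. Choose $\lambda_y>0$ with $J(\lambda_yt_y)=\ell$. Then
$$\lambda_yu-\Lambda(\lambda_yt_y)\ge\ell-41h.\tag{12}$$
Otherwise the event in Lemma 7 for $v=\lambda_yt_y$ would imply $\langle t_y,\varepsilon\rangle>u$, contradicting (11).

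Put $k_0=\lceil12\ell\rceil\le13L$. We partition $A$ according to the size of $\lambda_ym$, ignoring empty classes.

For $1\le k\le k_0$, let
$$A_k=\{y\in A:k-1<\lambda_ym\le k\},\qquad V_k=\{\pm\lambda_yt_y:y\in A_k\}.$$
Since $V_k\subset(k/m)T$, we have $\mathcal R(V_k)\le k$. On $A_k$, (12) gives
$$F_{V_k}\ge(2-1/L)(k-1)+\ell-41h\ge2k-15+\ell-41h.$$
By Markov's inequality and Proposition 6(iii),
$$\mu(A_k)\le\exp\big(15+41h-\ell-c_1\sqrt\ell/h^2\big).$$

For the remaining class put $\lambda_*=k_0/m$ and
$$A_*=\{y\in A:\lambda_y>\lambda_*\},\qquad V_*=\{\pm\lambda_*t_y:y\in A_*\}.$$
Then $J\le\ell$ on $V_*$ and $\mathcal R(V_*)\le k_0$. For $y\in A_*$, the concave function $\lambda\mapsto\lambda u-\Lambda(\lambda t_y)$ is nonnegative at $0$ and at $\lambda_y$, hence at $\lambda_*$. So $F_{V_*}\ge(2-1/L)k_0\ge2k_0-13$ on $A_*$. By Markov's inequality and Proposition 6(ii),
$$\mu(A_*)\le\exp(13+4\ell-k_0/2)\le e^{13-2\ell}.$$

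Summing over the classes,
$$\mu(A)\le\exp\big(-\ell-c_1\sqrt\ell/h^2+O(h)\big).$$
Since $\ell=L-O(\log L)$, this proves (b) with $c=c_1/2$ and $L_0$ large enough. ∎

*Proof of Theorem 1(a).* Take $C=e^{L_0}$. The claim is trivial if $W(u)>e^{-L_0}$. Otherwise apply (b) with $L=-\log W(u)$, or let $L\to\infty$ if $W(u)=0$. The upper quantile bound is (b) with $u=w(s)$ and $L=\log(1/s)$, and the lower one is trivial. ∎

## 5. Proof of Corollary 2

Let $\zeta=(\|X\|-2m)_+$ and $D=\sup E\Phi(|x^*(X)|)$, which we may assume finite. Markov's inequality gives $W(\Phi^{-1}(De^L))\le e^{-L}$. By Theorem 1(b) and the substitution $z=De^L$, for every $L_1\ge L_0$,
$$\int_{De^{L_1}}^\infty P(\Phi(\zeta)>z)\,dz\le D\int_{L_1}^\infty e^{-g(L)}\,dL.\tag{13}$$
The last integral converges. Taking $L_1=L_0$ proves the first claim.

For (3), fix an absolute $L_1\ge L_0$ with
$$e^{-g(L_1)}+\int_{L_1}^\infty e^{-g(L)}dL\le\tfrac12.$$
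Take $\Phi(z)=z^p$, so that $D=\sigma_p^p$, and put $u_1=w(e^{-L_1})$. Markov's inequality gives $u_1^p\le De^{L_1}$ and $u_1\le me^{L_1}$. With $\eta=e^{-L_1}/L_1$ we have $\eta u_1\le m/L_1$, so Theorem 1(b) gives
$$P(\zeta>(1-\eta)u_1)\le e^{-L_1-g(L_1)}.$$
Split $E\zeta^p=\int_0^\infty P(\zeta^p>z)\,dz$ at $(1-\eta)^pu_1^p$ and at $De^{L_1}$. Using (13),
$$E\zeta^p\le D\big((1-\eta)^pe^{L_1}+\tfrac12\big).$$
This is at most $D$ once $p$ exceeds an absolute constant $p_0$. Then $m_p\le2m+\|\zeta\|_p\le2m+\sigma_p$. The lower bound in (3) is trivial.

**Optimality.** Let $k=\lfloor n^{2/3}\rfloor$ and $d=n-k$. Take $X=(\varepsilon_1,\dots,\varepsilon_n)$ in $\mathbb R^n$ with the norm
$$\|z\|=\max_{|S|=d}\Big|\sum_{i\in S}z_i\Big|.$$
Then $m\le k+\sqrt n$. The dual ball is the convex hull of the vectors $\pm1_S$, so $\sigma_p=\|\varepsilon_1+\dots+\varepsilon_d\|_p$.

Put $\lambda=\frac12\log(n/k)$ and $p=\lambda d$. Both tend to infinity with $n$. From $|z|^p\le d^pe^{\lambda(|z|-d)}$ we get
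$$\sigma_p^p\le2d^p(e^{-\lambda}\cosh\lambda)^d\le2d^p2^{-d}e^k.$$
On the other hand,
$$m_p^p\ge d^p\binom nk2^{-n}\ge d^pe^{2\lambda k}2^{-n}.$$
Hence $\log(m_p/\sigma_p)\ge(2-o(1))k/d$. Also $\sigma_p\ge d\,2^{-1/\lambda}=(1-o(1))d$. Therefore
$$m_p-\sigma_p\ge\sigma_p\log(m_p/\sigma_p)\ge(2-o(1))k\ge(2-o(1))m.\qquad∎$$

## 6. Proof of Theorem 3

### Part (a)

First let $a=1$. Put $y=r-q$, so that $2r=1+y$. Condition (4) reads $rI(y/(rb))\le I(y)$. Letting $y\to0$ forces $b^2\ge2$.

For $b=\sqrt2$, the number $z=y/(r\sqrt2)$ satisfies $z^2=2y^2/(1+y)^2\le y$. The series for $I$ gives $I(z)\le\frac12z^2(1+z^2)$. Hence
$$rI(z)\le r\,\frac{y^2}{4r^2}(1+y)=\frac{y^2}2\le I(y).$$
So $\beta(1)=\sqrt2$.

In general, the left side of (4) is $EI(\xi/b)$, where $\xi$ takes the values $1-aq/r\ge a-1$ with probabilities $r,q$. Its mean is $r-q$, and both values move towards the mean as $a$ increases from $1$ to $2r$. By convexity, $b=\sqrt2$ is admissible for every $a$.

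For $a=2$ only $r=1$ occurs, and $b=1$ is admissible. For $a<2$ and $a/2<r<1$, the variable $\xi$ is not constant, so (4) fails at $b=1$ by strict convexity. The admissible $b$ form a closed set, so $\beta(a)>1$. ∎

### Part (b)

Write $b=\beta(a)$. Fix $n$, and for $y\in\mathbb R^n$ put $f(y)=\|\sum_{i\le n}y_ix_i\|$. Let
$$A=\{y\in\{-1,1\}^n:f(y)>am+b(u+3\sigma)\}.$$
By Fatou's lemma it suffices to show $\mu(A)\le W(u)$. We may assume $A\ne\emptyset$. Write $\mu(A)=e^{-L}$, where $L>0$ because $Ef(\varepsilon)\le m$.

**Step 1: there is $y\in[-1,1]^n$ with $I(y)\le L$ and $f(y)>u+2\sigma$.**

Let $\omega(s)=\max\{f(y):y\in[-1,1]^n,\ I(y)\le s\}$. By (5) we have $\omega(L)\le\sigma\sqrt{2L}$, and $\omega(s)\le\omega(L)\sqrt{s/L}$ for $s\ge L$. Thus, for all $s\ge0$,
$$\omega(s)\le\omega(L)+\frac{\sigma(s-L)_+}{\sqrt{2L}}.\tag{14}$$

Apply Lemma 4 to the uniform measure on $A$. Write $E_{i-1}$ for expectation given $Y_1,\dots,Y_{i-1}$. We claim that
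$$E_{i-1}I(N_i/b)\le I(M_i).\tag{15}$$
If $|M_i|\le a-1$, this holds because $N_i=M_i$ and $b\ge1$. Otherwise put $r=(1+|M_i|)/2$ and $q=1-r$. Then $N_i\operatorname{sign}M_i$ takes the values $1-aq/r$ and $a-1$ with conditional probabilities $r$ and $q$, so (15) is exactly (4).

Consider the two sums of martingale differences
$$D_1=\sum_i\big(I(N_i/b)-E_{i-1}I(N_i/b)\big),$$
$$D_2=\sum_i\big(\log(1+M_iY_i)-I(M_i)\big)=L-I(M).$$
In particular $EI(M)=L$. Since the scalar function $I$ takes values in $[0,1]$, (15) gives $ED_1^2\le L$. By (7), the conditional variance of $\log(1+M_iY_i)$ is at most $M_i^2$, and it is zero if $|M_i|=1$. So $ED_2^2\le2L$.

By (15), $I(N/b)-L\le D_1-D_2$. The right side is centred, so
$$E\big(I(N/b)-L\big)_+\le\tfrac12\|D_1-D_2\|_2\le\sqrt{2L}.$$
Lemma 4(iii), Jensen's inequality and (14) now give
$$am+b(u+3\sigma)<Ef(Y)\le am+b\,E\,\omega(I(N/b))\le am+b(\omega(L)+\sigma).$$
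Hence $\omega(L)>u+2\sigma$, as required.

**Step 2: $W(u)\ge e^{-L}$.**

Choose $\|x^*\|\le1$ such that $t_i=x^*(x_i)$ satisfy $z:=\sum_{i\le n}t_iy_i>u+2\sigma$. For the full series $S=x^*(X)$, put
$$\psi(\lambda)=\log Ee^{\lambda S}=\sum_{i\ge1}\Lambda(\lambda t_i).$$
On $[0,\infty)$, the derivative $\psi'$ increases continuously from $0$ to $\sum|t_i|\ge z$. Choose $\lambda>0$ with $\psi'(\lambda)=z-\sigma$.

Under $dQ=e^{\lambda S-\psi(\lambda)}dP$, the variable $S$ has mean $z-\sigma$ and variance at most $\sigma^2$. By Cantelli's inequality, the event $B=\{S>z-2\sigma\}$ has $Q(B)\ge1/2$. Since $E_Q(S-E_QS)_+\le\sigma/2$, it follows that $E_Q[S\mid B]\le z$. Jensen's inequality and (6) give
$$P(S>u)\ge P(B)\ge Q(B)\,e^{\psi(\lambda)-\lambda z}\ge\tfrac12e^{-I(y)}\ge\tfrac12e^{-L}.$$
Since $S$ is symmetric, $W(u)\ge e^{-L}$. ∎

### Part (c)

If $a<1$, take $X=(\varepsilon_1,\dots,\varepsilon_n)$ in $\ell_1^n$ and $u=n^{2/3}$. Then $\|X\|=m=n$ and $\sigma=\sqrt n$. The probability on the left equals $1$ for large $n$, while $W(u)\to0$.

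If $b<1$, take the scalar sum $X=\varepsilon_1+\dots+\varepsilon_n$ and $u=n$. Then $W(u)=0$, while the probability on the left is positive for large $n$.

Now let $1\le a<2$ and $1\le b<\beta(a)$. By continuity, (4) fails at some rational $r\in(a/2,1)$. Put
$$z_1=\frac{1-aq/r}b,\qquad z_2=\frac{a-1}b,\qquad 2\delta=rI(z_1)+qI(z_2)-I(r-q)>0.$$
Then $0\le z_2<z_1<1$. Set $\alpha_j=\operatorname{artanh}z_j$.

For $n$ with $rn$ an integer, let $t\in\mathbb R^n$ have $rn$ coordinates equal to $\alpha_1$ and $qn$ equal to $\alpha_2$. Take $X=(\varepsilon_1,\dots,\varepsilon_n)$ with the norm $\|y\|=\max_\pi|\langle t_\pi,y\rangle|$, where $t_\pi$ runs over the permutations of $t$. Then
$$m\le qn(\alpha_1-\alpha_2)+\alpha_1\sqrt n,\qquad\sigma\le\alpha_1\sqrt n.$$

Let $u=n(r\alpha_1z_1+q\alpha_2z_2-\delta)$, which is positive because $\alpha_jz_j\ge I(z_j)$. The dual ball is the convex hull of the $\pm t_\pi$, so $\Lambda\le\Lambda(t)$ on it. Chernoff's bound and the identity $\Lambda(\alpha_j)=\alpha_jz_j-I(z_j)$ give
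$$W(u)\le2e^{\Lambda(t)-u}=2e^{-nI(r-q)-n\delta}.$$

The definitions of $z_1$ and $z_2$ give the identity
$$aq(\alpha_1-\alpha_2)+b(r\alpha_1z_1+q\alpha_2z_2)=r\alpha_1-q\alpha_2.$$
So for any fixed $C$,
$$am+bu+C\sigma\le n(r\alpha_1-q\alpha_2)-b\delta n+O(\sqrt n).$$
Every sign vector with exactly $rn$ plus signs has norm at least $n(r\alpha_1-q\alpha_2)$. Hence, for large $n$,
$$P(\|X\|>am+bu+C\sigma)\ge\binom n{rn}2^{-n}\ge\frac{e^{-nI(r-q)}}{n+1}>CW(u).\qquad∎$$
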